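# Constraints on quantum spacetime-induced decoherence from particle creation in neutrino detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that Lindblad equations proposed for quantum spacetime-induced decoherence create particles from the vacuum, and that neutrino detectors test this effect far more sharply than the damping of oscillations. We derive the creation rates and compare them with published IceCube starting events. For the metric-fluctuation operator of D'Esposito and Gubitosi, the limit on the quantum gravity scale rises from $2.5\cdot10^{55}$ GeV to $E_{QG}\geq4\cdot10^{173}$ GeV at 90% confidence level. That operator exceeds the one obtained from minimal coupling by the square of the Lorentz factor. For minimal coupling, where oscillations give no useful limit, we find $E_{QG}\geq1.1\cdot10^{98}$ GeV. We also exclude a minimal length fluctuating at the Planck scale, finding $E_{QG}\geq1.7\cdot10^{21}$ GeV and $E_{QG}\geq1.1\cdot10^{25}$ GeV in two relativistic versions. These limits use the white noise spectrum, which is part of the definition of the models, up to 10 PeV.

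## 1 Introduction

Fluctuations of spacetime may make the evolution of matter non-unitary. D'Esposito and Gubitosi [1] confronted four such mechanisms with neutrino oscillations: metric fluctuations [2], a fluctuating minimal length [3], deformed symmetries [4] and thermal gravitons [5]. For the first they obtained $E_{QG}\geq2.5\cdot10^{55}$ GeV, which to our knowledge is still the best published limit on that model. They found the other three to be out of reach.

IceCube has since excluded Planck-suppressed damping rates proportional to $E^n$ for $0\le n\le3$ [6], which does not include the $E^6$ law of [1]. Mechanical oscillators constrain the models of [2, 3] only far below the Planck scale [7].

In this work we use a different consequence of the same equations. A Lindblad operator that commutes with the free Hamiltonian of a neutrino need not commute with the weak interaction. It then supplies energy to transitions that are otherwise forbidden, such as the creation of a neutrino, a charged lepton and a $W$ boson from the vacuum. An operator that mixes positive and negative energies creates electron–positron pairs directly. Either process produces a shower that starts inside a detector, at a rate that involves no neutrino flux and no detection cross section.

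Several of the underlying ideas are known. Banks, Susskind and Peskin connected Markovian decoherence with energy non-conservation [8]. Spontaneous excitation and radiation are standard tests of collapse models [9], whose relativistic versions excite the vacuum [10]. Particle creation by time-dependent and stochastic metrics is well studied [11, 12]. Fluctuating dispersion relations were argued to destabilize particles in [13, 14], dephasing is known to accelerate decays [15], and the products of vacuum decay have been used to constrain phantom fields [16]. What we add are the rates for the operators of [1–3], their comparison with event counts in neutrino detectors, and the resulting limits.

Section 2 collects the standard matrix elements. Section 3 derives the rates in the presence of decoherence and specializes them to the models. Section 4 obtains the constraints. The appendix treats the Dirac field in a fluctuating metric. We set $\hbar=c=1$.

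## 2 Forbidden transitions in the standard scenario

Let $H=H_0+V$, with $V$ the weak interaction. The golden rule gives the rate $|V_{\rm fi}|^2K(\omega)$, where $\omega=E_{\rm f}-E_{\rm i}$ and $K(\omega)=2\pi\delta(\omega)$. The transitions

$$
|0\rangle\to\nu_i\,e_\alpha^+\,W^-,\qquad \nu_i\to\nu_i\,Z \tag{1}
$$

have nonzero matrix elements and conserve momentum. Here $i$ labels the mass eigenstate and $\alpha$ the lepton flavour. Only the delta function forbids them, so we compute their rates for a general kernel $K$.

Both arise from a vertex $g\,\bar\psi_1\gamma^\mu P_L\psi_2B_\mu$, with $g^2=g_W^2|U_{\alpha i}|^2$ or $g^2=g_Z^2$. Here $U$ is the mixing matrix, $g_W^2=2\sqrt2G_Fm_W^2=0.213$ and $g_Z^2=\sqrt2G_Fm_Z^2=0.137$ [17]. We neglect fermion masses in the kinematics. We keep only transverse bosons, since longitudinal ones are distinct final states and can only add to the rate. With the $z$ axis along the boson momentum, of modulus $q$, the sum over spins and over two real polarizations is

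$$
\sum|\mathcal M|^2=2g^2\sum_\epsilon\big[2(p_1\!\cdot\epsilon)(p_2\!\cdot\epsilon)+p_1\!\cdot p_2\big]=4g^2(E_1E_2-p_{1z}p_{2z}). \tag{2}
$$

We write $s=E_1+E_2$ and $u=E_1-E_2$. In both processes the transverse momenta of the two fermions have equal moduli, so $p_{1z}^2-p_{2z}^2=su$.

For creation from the vacuum, let $E_1$ be the neutrino energy. Now $p_{1z}+p_{2z}=-q$, and (2) equals $g^2(s^2-q^2)(1+u^2/q^2)$. After the angular integrations, the phase space is

$$
\frac{d^3p_1\,d^3p_2}{(2\pi)^6\,8E_1E_2E_W}=\frac{dE_1\,dE_2\,dE_W}{64\pi^4}.
$$

Summing over $\alpha$ and taking $q\gg m_W$, the rate per unit volume is

$$
R_W=\frac{g_W^2}{128\pi^4}\sum_i\int dq\int_q^\infty ds\int_{-q}^{q}du\,(s^2-q^2)\Big(1+\frac{u^2}{q^2}\Big)K(\omega),\qquad \omega=s+q. \tag{3}
$$

For emission, let $E_1=E$ and $E_2=E'$ be the initial and final neutrino energies. Now $p_{1z}-p_{2z}=q$ and $d^3p_2=2\pi E'dE'\,q\,dq/E$. The rate per neutrino is

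$$
\Gamma_Z=\frac{g_Z^2}{32\pi^2E^2}\int_{|u|\le q\le s}dE'\,dE_Z\,(q^2-u^2)\Big(1+\frac{s^2}{q^2}\Big)K(\omega),\qquad\omega=E_Z-u. \tag{4}
$$

In both cases $\omega>0$, so both rates vanish in the standard scenario.

## 3 Fundamental decoherence and particle creation

The models of interest have Hermitian Lindblad operators,

$$
\partial_t\rho=-i[H,\rho]-\frac12\sum_k[\mathcal L_k,[\mathcal L_k,\rho]]. \tag{5}
$$

This equation is the exact average of the unitary evolution generated by $H+\sum_k\xi_k(t)\mathcal L_k$, where the $\xi_k$ are independent Gaussian white noises of unit strength. Our assumptions are the following.

1. The noise is white and spatially homogeneous, as in [1–3].
2. $H$ is the Standard Model Hamiltonian, and each $\mathcal L_k$ is the second quantization of the one-particle operator that defines the model.

We work at leading order in the electroweak couplings.

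### 3.1 Operators diagonal in mass and momentum

Suppose that $\mathcal L_k$ has eigenvalue $\ell_{ki}(E)$ on a neutrino $\nu_i$ of energy $E$. Over a distance $L$, oscillations are then damped by $e^{-\Gamma_{ij}L}$, where

$$
\Gamma_{ij}=\frac12\sum_k(\ell_{ki}-\ell_{kj})^2\le\sum_k(\ell_{ki}^2+\ell_{kj}^2). \tag{6}
$$

Consider a transition that changes the eigenvalue of $\mathcal L_k$ by $\Delta\ell_k$, and put $\gamma=\frac12\sum_k\Delta\ell_k^2$. To count only real particles, we switch $V$ on and off adiabatically at $t=\mp\infty$ and let the noise act during $[0,T]$. To first order in $V$ and to all orders in the noise, the amplitude is

$$
A=-iV_{\rm fi}\int_{-\infty}^{\infty}X(t)\,dt,\qquad X=e^{i\omega t+i\varphi(t)},\qquad \varphi(t)=\sum_k\Delta\ell_k\int_0^t\xi_k\,dt'.
$$

The two intervals without noise contribute $[1-X(T)]/i\omega$ to the integral. On $[0,T]$, Itô's formula gives $dX=(i\omega-\gamma)X\,dt+iX\,d\varphi$. Solving for $\int_0^TX\,dt$ and adding the contributions, we find

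$$
A=\frac{-iV_{\rm fi}}{i\omega-\gamma}\Big[-i\int_0^TX\,d\varphi+\frac{\gamma}{i\omega}\big(X(T)-1\big)\Big].
$$

Since $|X|=1$, the Itô integral has mean square $2\gamma T$. The second term has modulus at most $2\gamma/\omega$ and is negligible when $\omega^2T\gg\gamma$. Therefore $\langle|A|^2\rangle=T|V_{\rm fi}|^2K(\omega)$, with

$$
K(\omega)=\frac{2\gamma}{\omega^2+\gamma^2}\;\simeq\;\frac{\sum_k\Delta\ell_k^2}{\omega^2}\quad\text{for }\gamma\ll\omega. \tag{7}
$$

This is the Lorentzian broadening familiar from [15]. The derivation does not require $\gamma T\gg1$, so particles appear long before any coherence is lost.

We now insert (7) in (3). We take the operators either to act on neutrinos alone or to be non-negative on all species, which covers the universal versions of models B and C below. In both cases $\Delta\ell_k^2\geq\ell_{ki}(E_1)^2$. The integrand is positive, so we may restrict it to

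$$
2q\le s\le3q,\qquad 0\le u\le q.
$$

In this region $(s^2-q^2)/\omega^2=(s-q)/(s+q)\geq1/3$, $E_1\geq q$ and $\omega\le4q$. The $s$ integral gives a factor $q$, and the $u$ integral a factor $4q/3$. Hence, for $\gamma\ll\omega$ and any non-decreasing function $F(E)\le\sum_{k,i}\ell_{ki}(E)^2$,

$$
R_W\geq\frac{g_W^2}{288\pi^4}\int dq\,q^2F(q). \tag{8}
$$

The inequality holds separately for each interval of $W$ momenta.

### 3.2 Operators acting on the Dirac field

Noise that rescales the momentum in the Dirac Hamiltonian $\boldsymbol\alpha\cdot\mathbf p+\beta m$ gives

$$
\mathcal L=f(p)\,\boldsymbol\alpha\cdot\mathbf p. \tag{9}
$$

Its diagonal element on positive-energy states is $\ell=fp^2/E$. It also has an element $\kappa=fpm/E$ between negative and positive energies. The appendix shows that each mode of given momentum and helicity then produces pairs at the rate $\kappa^2$. For electrons with $p\gg m_e$, the rate per unit volume is

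$$
R_e=2\int\frac{d^3p}{(2\pi)^3}\,\kappa^2=\frac{m_e^2}{\pi^2}\int dp\,p^2f(p)^2. \tag{10}
$$

Each pair carries energy $\omega=2p$.

### 3.3 Rates for different decoherence models

We keep the labels of [1]. The relativistic operators used there for metric fluctuations (B) and for a fluctuating minimal length (C) are diagonal, so (8) applies with

$$
\text{B:}\quad\ell_i=\frac{p^2E}{2m_i^2\sqrt{E_{QG}}},\qquad\qquad\text{C:}\quad\ell_i=\frac{4\sqrt2\,m_iE^2}{E_{QG}^{5/2}}. \tag{11}
$$

The damping factor fitted in [1] for model B corresponds to $\sqrt2$ times this operator. With that normalization our limits on B would double.

The original models [2, 3] are non-relativistic. Coupling their noise directly to the Dirac equation gives (9), with

$$
\text{B}':\quad f=\frac1{2\sqrt{E_{QG}}},\qquad\qquad\text{C}':\quad f=\frac{\sqrt2\,p^2}{E_{QG}^{5/2}}. \tag{12}
$$

As the appendix explains, minimal coupling to the metric yields B′ rather than B, and the oscillation limit of [1] does not apply to B′. We constrain all four versions.

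The noise might also multiply the weak vertex by a factor $1+c\,\xi/\sqrt{E_{QG}}$. At first order in the noise, this replaces $\Delta\ell$ in (7) by $\Delta\ell-c\,\omega/\sqrt{E_{QG}}$. For model B the relative change is of order $c\,m_i^2/E^2$, which is negligible.

In the remaining models, A [4] and D [5], the operators are the total momentum and the total energy. These are conserved and create no particles, so our method does not constrain them.

## 4 Experimental constraints on decoherence-induced particle creation

### 4.1 Sensitivity of neutrino detectors

The integrals (8) and (10) diverge if the noise is white at all frequencies. We use only $\omega\le10$ PeV. For stationary noise with spectrum $S(\omega)$, normalized to one at low frequency, first-order perturbation theory multiplies each integrand by $S(\omega)$. Our limits therefore hold for any correlation time well below $7\cdot10^{-32}$ s, which is about $10^{12}$ Planck times.

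The ice does not affect the creation process, since its PeV modes are empty. The rate per unit four-volume is Lorentz invariant, and the slow motion of the Earth relative to the cosmic frame barely changes the energies. The event count averages over some $10^{38}$ independent Fourier components of the noise, so it obeys Poisson statistics.

The IceCube starting-event selection [18] has a fiducial volume of about $0.4\ \text{km}^3$. Above a few hundred TeV it retains nearly all events that start inside this volume, largely regardless of their topology and direction. We do not simulate the detector. To be conservative, we use an effective volume of $0.2\ \text{km}^3=2.60\cdot10^{55}\ \text{GeV}^{-3}$ for events containing a shower of 1–10 PeV.

In 662 days, or $8.69\cdot10^{31}\ \text{GeV}^{-1}$, two events deposited more than 300 TeV (Table I of [18]). We allow both to be signal, which gives a 90% upper limit of 5.33 expected events. The rate of such showers therefore satisfies

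$$
R\le\frac{5.33}{2.26\cdot10^{87}\ \text{GeV}^{-4}}<2.4\cdot10^{-87}\ \text{GeV}^4. \tag{13}
$$

The choice of sample matters little. Counting all 102 events of the 7.5-year sample [19], with no energy cut, weakens (13) by less than a factor of six.

### 4.2 Constraints from starting events

In (8) we take $1\le q\le2.5$ PeV and count only hadronic $W$ decays, whose branching ratio is 0.674 [17]. The coefficient is $0.674\,g_W^2/(288\pi^4)=5.12\cdot10^{-6}$, so (13) gives

$$
\int_{1\,\text{PeV}}^{2.5\,\text{PeV}}dq\,q^2F(q)\le4.7\cdot10^{-82}\ \text{GeV}^4. \tag{14}
$$

Over this interval, the integrals of $q^2$, $q^6$ and $q^8$ are $4.87\cdot10^{18}$, $8.70\cdot10^{43}$ and $4.23\cdot10^{56}$ in GeV units.

For model B we keep only the two heavier neutrinos and use $m_i\le1$ eV, as in [1]. We can then take $F=5\cdot10^{35}\ \text{GeV}^{-4}\,q^6/E_{QG}$, and (14) yields

$$
\boxed{E_{QG}\geq4\cdot10^{173}\ \text{GeV}\qquad\text{(model B)}.} \tag{15}
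$$

No allowed window opens at stronger noise. The two states have masses above 0.008 eV, so $\gamma\ll\omega$ whenever $E_{QG}\geq10^{80}$ GeV. Between that value and the Planck energy $E_P=1.22\cdot10^{19}$ GeV, the full kernel (7) exceeds $10^{-65}\ \text{GeV}^{-1}$, more than forty orders of magnitude above what (13) permits. Pauli blocking could stop the production only if PeV modes were already filled throughout space.

For model C, oscillation data imply $\sum_im_i^2\geq2.4\cdot10^{-3}\ \text{eV}^2$. We can take $F=7.68\cdot10^{-20}\ \text{GeV}^2\,q^4/E_{QG}^5$, which gives

$$
E_{QG}\geq1.7\cdot10^{21}\ \text{GeV}\qquad\text{(model C)}. \tag{16}
$$

For the Dirac versions we integrate (10) over $0.5\le p\le5$ PeV. The rates are $2.75\cdot10^{11}\ \text{GeV}^5/E_{QG}$ for B′ and $5.9\cdot10^{38}\ \text{GeV}^9/E_{QG}^5$ for C′. Equation (13) then gives

$$
\boxed{E_{QG}\geq1.1\cdot10^{98}\ \text{GeV}\quad(\text{B}'),\qquad E_{QG}\geq1.1\cdot10^{25}\ \text{GeV}\quad(\text{C}').} \tag{17}
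$$

Table 1 collects these limits. Changing the exposure or the rate by a factor $\eta$ rescales the limits on B and B′ by $\eta$, and those on C and C′ by $\eta^{1/5}$.

| Model | Source of decoherence | From oscillations | From starting events |
|---|---|---|---|
| B | Metric, operator of [1] | $2.5\cdot10^{55}$ [1] | $4\cdot10^{173}$ |
| B′ | Metric, minimal coupling | no useful limit | $1.1\cdot10^{98}$ |
| C | Minimal length, operator of [1] | no useful limit | $1.7\cdot10^{21}$ |
| C′ | Minimal length, Dirac form | no useful limit | $1.1\cdot10^{25}$ |

*Table 1. Lower limits on $E_{QG}$ in GeV, at 90% confidence level.*

Equation (14) also bounds the damping of oscillations for the whole class of section 3.1. By (6), we may choose $F=\Gamma_{ij}$ whenever $\Gamma_{ij}$ does not decrease with energy. Then

$$
\Gamma_{ij}(E)\le10^{-91}\ \text{eV}\qquad\text{for }E\le1\ \text{PeV}. \tag{18}
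$$

The damping exponent across the Earth is thus below $10^{-77}$. Table 2 compares (18) with the IceCube limits on phase perturbation, a dephasing model of this form. Within our class, the Planck scaling $\Gamma=E^n/E_P^{n-1}$ is excluded for $0\le n\le9$, against $0\le n\le3$ in [6]. For environments that cannot supply PeV energies, (18) does not apply, whereas the limits of [6] still do.

| $n$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| Oscillations [6] | $2.41\cdot10^{-15}$ | $4.80\cdot10^{-16}$ | $7.26\cdot10^{-19}$ | $6.37\cdot10^{-21}$ |
| Eq. (18), white noise | $10^{-91}$ | $10^{-94}$ | $10^{-97}$ | $10^{-100}$ |

*Table 2. Upper limits on $\Gamma_0$ in eV, for $\Gamma=\Gamma_0(E/\text{TeV})^n$.*

A much narrower noise spectrum already takes B′ beyond $10^{55}$ GeV. Super-Kamiokande records about eight fully contained events per day in 22.5 kton of water [20]. Allowing ten per day at 50% efficiency gives $R\le5.3\cdot10^{-80}\ \text{GeV}^4$. Pairs with total energy between 0.1 and 1 GeV have $R_e=2.75\cdot10^{-10}\ \text{GeV}^5/E_{QG}$. Noise that is white only up to 1 GeV therefore requires $E_{QG}\geq5\cdot10^{69}$ GeV.

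### 4.3 Constraints from astrophysical neutrinos

Model B can also be constrained without extending its operator beyond the one-neutrino sector, because $\nu_i\to\nu_iZ$ has one neutrino on each side.

Take $E\geq1$ PeV and restrict (4) to $E/4\le E'\le E/2$ and $1\le\omega\le10$ GeV. In this region $E_Z-q\le m_Z^2/E<0.01$ GeV, and

$$
q-u\geq0.99\,\omega,\qquad q+u\geq E,\qquad 1+\frac{s^2}{q^2}\geq2,\qquad|\Delta\ell|\geq\frac78\,\ell_i(E).
$$

For $\gamma\ll1$ GeV, the rate of emissions that at least halve the neutrino energy therefore obeys

$$
\Gamma_Z\geq\frac{g_Z^2}{64\pi^2}\,(0.99\ln10)\Big(\frac78\Big)^2\ell_i(E)^2>3.7\cdot10^{-4}\,\ell_i(E)^2. \tag{19}
$$

Decoherence thus alters the neutrino spectrum as well as the oscillations.

The astrophysical flux extends to PeV energies [18, 19]. For $E=1$ PeV, $m_i\le1$ eV and a distance of only $1\ \text{kpc}=1.56\cdot10^{35}\ \text{GeV}^{-1}$, (19) gives $\Gamma_ZL\geq1.4\cdot10^{103}\ \text{GeV}/E_{QG}$. We adopt a survival criterion like that of [21] and allow as many as $10^3$ mean free paths. Then

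$$
E_{QG}\gtrsim10^{100}\ \text{GeV}\qquad\text{(model B)}. \tag{20}
$$

At this scale $\gamma\ll1$ GeV for all masses above 1 meV. Unlike (15), the limit (20) carries no confidence level, and it assumes that the noise does not itself replenish the PeV flux (see [14]). It needs white noise only up to 10 GeV.

For comparison, the damping factor of [1], evaluated at 1 PeV across the Earth's diameter with masses of 1 eV, is $10^{89}\ \text{GeV}/E_{QG}$. Even a percent-level oscillation measurement at that energy would reach only $10^{91}$ GeV.

## 5 Conclusions

The white noise that damps neutrino oscillations in the metric-fluctuation and minimal-length models also creates particles, and neutrino detectors are far more sensitive to the second effect. For the metric-fluctuation operator of [1], published IceCube counts raise the limit on $E_{QG}$ by 118 orders of magnitude. For minimal coupling to the metric, which escapes the oscillation limit, they give $E_{QG}\geq1.1\cdot10^{98}$ GeV. A minimal length fluctuating at the Planck scale is excluded in both relativistic versions considered here.

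The argument leaves open operators built from conserved quantities, and noise whose spectrum ends at low frequency. In the latter case the cutoff is a new physical scale, far below the Planck energy, which the models of [1–3] do not contain.

## A Dirac field with stochastic metric fluctuations

In the metric $ds^2=dt^2-a(t)^2d\mathbf x^2$, the rescaled Dirac field $\chi=a^{3/2}\psi$ obeys [11]

$$
i\partial_t\chi=\big(a^{-1}\boldsymbol\alpha\cdot\mathbf p+\beta m\big)\chi. \tag{A.1}
$$

The isotropic fluctuation of [1, 2] is $a^{-2}=1+\xi/\sqrt{E_{QG}}$. To first order it gives (9) with $f=1/(2\sqrt{E_{QG}})$. The diagonal element is

$$
\ell=\frac{p^2}{2E\sqrt{E_{QG}}}, \tag{A.2}
$$

which reduces to the operator of [2] for $p\ll m$. The same expression follows from varying the mass shell $E^2=m^2+p^2/a^2$.

In [1] the operator is written as $p^2H_0/(2m^2\sqrt{E_{QG}})$, where $H_0$ is $m/E$ times the generator of proper-time evolution. That generator equals $m$ on a mass eigenstate, so $H_0=m^2/E$ and one recovers (A.2). The operator B results from setting $H_0=E$ instead, and is larger by $E^2/m^2$. With (A.2), the damping exponent at equal energies is $L(\Delta m^2)^2/(8E^2E_{QG})$. This agrees with Adler's estimate [22] and is unobservably small.

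For the minimal length, the deformed momentum of [3] is $\mathbf p$ multiplied by one plus a fluctuating term proportional to $p^2$. Inserting it in the Dirac Hamiltonian gives (9) with $f\propto p^2$. The normalization in (12) reproduces the operator $4\sqrt2\,m\,(p^2/2m)^2/E_{QG}^{5/2}$ of [3] for $p\ll m$.

It remains to derive the pair creation rate. For fixed momentum and helicity there are two levels, of energies $\pm E$. In the energy basis,

$$
H=E\sigma_z,\qquad\mathcal L=\ell\sigma_z+\kappa\sigma_x,\qquad\lambda\equiv\ell^2+\kappa^2=f^2p^2.
$$

For each realization of the noise the field Hamiltonian is quadratic. The averaged one-body density matrix $\frac12(1+x\sigma_x+y\sigma_y+z\sigma_z)$ therefore obeys (5) exactly. With $w=\ell x-\kappa z$, the equations are

$$
\dot x=-2Ey-2\ell w,\qquad\dot y=2Ex-2\lambda y,\qquad\dot z=2\kappa w. \tag{A.3}
$$

The vacuum is $(x,y,z)=(0,0,-1)$, and the number of pairs is $N=(1+z)/2$. Differentiating and using (A.3) verifies the identity

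$$
\Big(1+\frac{\ell^2\lambda}{E^2}\Big)N(t)=\kappa^2\int_0^t(1-2N)\,dt'+\frac{\kappa\ell}{2E}\Big(y-\frac\lambda Ex\Big). \tag{A.4}
$$

Positivity gives $x^2+y^2\le4N$, so the last term is at most $|\kappa\ell|\sqrt{N(1+\lambda^2/E^2)}/E$ in modulus. For $\lambda\ll E$ and $Et\gg1$, it follows that $N=\kappa^2t$, with relative corrections of order $N$, $\lambda^2/E^2$ and $\sqrt{\lambda/(E^2t)}$. For the momenta used here and $E_{QG}\geq E_P$, one has $\lambda/E<10^{-12}$ in both B′ and C′. The rate per mode is therefore $\kappa^2$ until the modes fill, which establishes (10).
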